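\documentclass{amsart}

\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\renewcommand\P{\mathbb{P}}
\renewcommand\O{\mathcal{O}}
\newcommand\D{\mathfrak{D}}
\newcommand\kbar{\overline{k}}
\newcommand\ab{\mathrm{ab}}
\newcommand\nil{\mathrm{nil}}
\newcommand\nr{\mathrm{nr}}
\newcommand\Gal{\mathop{\rm Gal}\nolimits}
\newcommand\disc{\mathop{\rm disc}\nolimits}

\begin{document}

\title{Complete intersections without abelian points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
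We show that for all $d>n\geq 2$ there is a smooth hypersurface of degree $d$
in $\P^n$ over $\Q$ with no point over any abelian extension of $\Q$. The same
holds for complete intersections of every non-Fano multidegree outside one
borderline family. We also prove a conjecture of Clark on plane curves without
abelian points over $\Q$, and over any given number field in all but finitely
many degrees.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field and $K^{\ab}$ its maximal abelian extension. An
\emph{abelian point} of a variety over $K$ is a point defined over $K^{\ab}$.
Many varieties without rational points have abelian points. Quadrics and double
covers of the line, for example, have quadratic points. The first variety over
$\Q$ with no abelian point was found by Frey \cite{frey}.

An open question of Artin asks whether every hypersurface of degree $d\leq n$ in
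$\P^n$ over $\Q^{\ab}$ has a point over $\Q^{\ab}$. The local version is a
theorem of Lang. It states that forms of degrees $d_1,\ldots,d_r$ in $n+1$
variables over $\Q_p$ have a nontrivial common zero over the maximal unramified
extension $\Q_p^{\nr}\subset\Q_p^{\ab}$ as soon as
\begin{equation}\label{fano}
d_1+\cdots+d_r\leq n
\end{equation}
(see \cite{lang}, Thms. 4 and 12). For a smooth complete intersection,
(\ref{fano}) is the condition of being Fano.

Clark \cite{clark} studied what happens when (\ref{fano}) fails. He showed that
the curve $x^3+py^3+p^2z^3=0$ has no abelian point for primes
$p\equiv 2 \pmod 3$. He gave similar hypersurfaces of every odd prime degree
$\ell$ in $\P^{\ell-1}$, and curves over $\Q$ of every genus at least $4$. His
construction of hypersurfaces uses tame ramification, and he points out that it
does not cover composite degrees or quartic K3 surfaces (\cite{clark}, \S4.2).
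He asks whether every smooth plane quartic over $\Q$ has an abelian point. He
also conjectures that for every number field $K$ and every $d\geq 3$ some plane
curve of degree $d$ over $\Q$ has no point over $K^{\ab}$ (\cite{clark}, \S4.1,
part (b) of the conjecture).

Our main result is a converse to Lang's theorem.

\begin{theorem}\label{main}
Let $1\leq r<n$, and let $d_1,\ldots,d_r\geq 2$ be integers with
$d_1+\cdots+d_r\geq n+1$. If equality holds, assume that the number of indices
$i$ with $d_i=2$ is not exactly one. Then a positive proportion of the
$r$-tuples of integral forms of degrees $d_1,\ldots,d_r$ in $n+1$ variables,
ordered by height, define a smooth complete intersection $X\subset\P^n_\Q$ with
$X(\Q_2^{\ab})=\emptyset$, and therefore with $X(\Q^{\ab})=\emptyset$.
\end{theorem}

For $r=1$ the extra assumption holds automatically. So for $n\geq 2$, all smooth
hypersurfaces of degree $d$ in $\P^n$ over $\Q$ have points over every
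$\Q_p^{\ab}$ if and only if $d\leq n$. In particular, the bound in Artin's
question cannot be improved in any dimension, even for smooth hypersurfaces
defined over $\Q$. Over other number fields we prove the following.

\begin{theorem}\label{fields}
Let $K$ be a number field containing exactly $w$ roots of unity, and let
$d>n\geq 2$.
\begin{enumerate}
\item If $d$ is divisible by a prime power greater than $n$, then some smooth
hypersurface of degree $d$ in $\P^n$ over $K$ has no point over $K^{\ab}$.
\item If $d/\gcd(d,w)$ is divisible by a prime power greater than $n$, or if $K$
embeds in $\Q_2$, then some smooth hypersurface of degree $d$ in $\P^n$ over
$\Q$ has no point over $K^{\ab}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{plane}
For every number field $K$ and every $d\geq 3$ there is a smooth plane curve of
degree $d$ over $K$ with no point over $K^{\ab}$. It can be chosen over $\Q$ if
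$d\nmid 2w$, or if $K$ embeds in $\Q_2$.
\end{corollary}

This proves Clark's conjecture for $K=\Q$, and for every $K$ in all but finitely
many degrees. It does not prove the conjecture in full, because for $d\mid 2w$
our curve is in general defined only over $K$. Proposition \ref{nolocal} shows
that for some $K$ no local argument can close this gap.

The proofs are elementary. We take norm forms of local fields that are disjoint
from all abelian extensions, and show that their anisotropy over the maximal
abelian extension survives small changes of the coefficients. Norm forms were
used for the same purpose over $\Q((t))$ in the appendix of \cite{clark}.
Degenerations whose components are permuted by the Galois group were used by
P\'al \cite{pal} to exclude solvable points. The tame case of Theorem
\ref{fields} is a variant of Clark's argument. What lets us reach all degrees is
a wildly ramified trinomial, together with an estimate that is uniform over an
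infinite extension.

Section \ref{forms} contains the estimate, and section \ref{local} constructs
the local fields. The theorems are proved in section \ref{proofs}, where we also
write down a quartic K3 surface over $\Q$ without metabelian points. The last
section lists the cases that remain open.

\section{The norm form associated to a polynomial}\label{forms}

Let $k$ be a finite extension of $\Q_p$ with ring of integers $\O$. The absolute
value of $k$ extends uniquely to an algebraic closure $\kbar$, so it is invariant
under $\Gal(\kbar/k)$. For a vector $x$ over $\kbar$ we write $\|x\|$ for the
largest absolute value of a coordinate. For a polynomial we use the same
notation for its vector of coefficients. Throughout this section $M$ is a field
with $k\subset M\subset\kbar$, possibly of infinite degree over $k$.

\begin{definition}
A system $F=(F_1,\ldots,F_r)$ of forms in $m$ variables over $\O$ is
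\emph{uniformly anisotropic} over $M$ with bound $c>0$ if
$\max_i|F_i(x)|\geq c$ for all $x\in M^m$ with $\|x\|=1$.
\end{definition}

Each $F_i$ comes with a prescribed positive degree, and is allowed to be zero.

\begin{lemma}\label{perturb}
Suppose that $F$ is uniformly anisotropic over $M$ with bound $c$. Let $G$ be a
system of forms over $\O$ of the same degrees, with $\|G_i-F_i\|<c$ for all $i$.
Then $G$ has no nontrivial zero over $M$.
\end{lemma}
\begin{proof}
Take a nonzero $x\in M^m$. After dividing by a coordinate of largest absolute
value, we may assume $\|x\|=1$. For some $i$ we have $|F_i(x)|\geq c$, while
$|G_i(x)-F_i(x)|<c$. Hence $G_i(x)\neq 0$.
\end{proof}

\begin{lemma}\label{operations}
Uniform anisotropy over $M$ is preserved by setting some, but not all, of the
variables equal to zero. It is also preserved by replacing a form by a positive
power of it, and by taking the union of two uniformly anisotropic systems in
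disjoint sets of variables.
\end{lemma}
\begin{proof}
The first two statements are clear. For the last, note that $\|(x,y)\|=1$ implies
$\|x\|=1$ or $\|y\|=1$.
\end{proof}

\begin{lemma}\label{lagrange}
Let $g\in\kbar[T]$ be monic and separable, with all roots integral over $\O$. Let
$h\in\kbar[T]$ have degree less than $\deg g$. Then some root $\theta$ of $g$
satisfies $|h(\theta)|\geq|g'(\theta)|\cdot\|h\|$.
\end{lemma}
\begin{proof}
Lagrange interpolation gives
$$
h(T)=\sum_{g(\theta)=0}\frac{h(\theta)}{g'(\theta)}\cdot\frac{g(T)}{T-\theta},
$$
and the polynomials $g(T)/(T-\theta)$ have integral coefficients.
\end{proof}

For a monic separable polynomial $f\in\O[T]$ and an integer $n\geq 1$, set
$$
N_{f,n}(x_0,\ldots,x_n)=\prod_{f(\theta)=0}(x_0+x_1\theta+\cdots+x_n\theta^n).
$$
This is a form of degree $\deg f$ over $\O$. If $f$ has coefficients in $\Z$,
then so does $N_{f,n}$.

\begin{proposition}\label{normbound}
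If every irreducible factor of $f$ over $M$ has degree greater than $n$, then
$N_{f,n}$ is uniformly anisotropic over $M$ with bound $|\disc f|$.
\end{proposition}
\begin{proof}
Take $x\in M^{n+1}$ with $\|x\|=1$ and put $h=x_0+x_1T+\cdots+x_nT^n$. Let $g$ be
a monic irreducible factor of $f$ over $M$. Lemma \ref{lagrange} gives a root
$\theta$ of $g$ with $|h(\theta)|\geq|g'(\theta)|$. The group $\Gal(\kbar/M)$
permutes the roots of $g$ transitively, fixes $g$ and $h$, and preserves absolute
values. The inequality therefore holds for every root of $g$.

At such a root we have $f'(\theta)=g'(\theta)\cdot(f/g)(\theta)$, and the last
factor is integral. It follows that $|h(\theta)|\geq|f'(\theta)|$ for every root
$\theta$ of $f$. Taking the product over all roots gives
$|N_{f,n}(x)|\geq|\disc f|$.
\end{proof}

\section{Local fields disjoint from abelian extensions}\label{local}

We keep the notation of the previous section. Let $\pi$ be a uniformizer of $k$,
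and let $Q$ be the order of the residue field. Write $k^{\nil}$ for the
compositum of all finite Galois extensions of $k$ with nilpotent Galois group. It
contains $k^{\ab}$.

\begin{lemma}\label{cyclic}
Let $f\in k[T]$ be irreducible with root $\theta$. If $k(\theta)$ contains no
cyclic extension of $k$ of prime degree, then $f$ is irreducible over $k^{\nil}$.
\end{lemma}
\begin{proof}
The field $E=k(\theta)\cap k^{\nil}$ corresponds to a subgroup of a finite
nilpotent Galois group over $k$. Every proper subgroup of a finite nilpotent
group lies in a normal subgroup of prime index. So if $E\neq k$, then $E$ contains
a cyclic extension of $k$ of prime degree, contrary to assumption. Thus $E=k$.
As $k^{\nil}/k$ is Galois, the fields $k(\theta)$ and $k^{\nil}$ are linearly
disjoint over $k$.
\end{proof}

\begin{proposition}\label{trinomial}
Let $m\geq 3$ be an integer prime to $Q-1$. Then $T^m+\pi T+\pi$ is irreducible
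over $k^{\nil}$.
\end{proposition}
\begin{proof}
The polynomial $f=T^m+\pi T+\pi$ is Eisenstein. A root $\theta$ therefore
generates a totally ramified extension $L/k$ of degree $m$, with ring of integers
$\O[\theta]$ and uniformizer $\theta$. Suppose that $L$ contains a cyclic
extension $E/k$ of prime degree $\ell$. Then $\ell\mid m$, and $E/k$ is totally
ramified. If $\ell\neq p$, then $\Gal(E/k)$ embeds in the multiplicative group of
the residue field (\cite{serre}, IV, \S2). This gives $\ell\mid Q-1$, which is
impossible. Hence $\ell=p$ and $p\mid m$.

We compare differents, using normalized valuations $v_L$ and $v_E$. The
different $\D_{L/k}$ is generated by $f'(\theta)=m\theta^{m-1}+\pi$
(\cite{serre}, III, \S6). Since $p\mid m$, the first term has valuation at least
$2m-1$, so
$$
v_L(\D_{L/k})=m.
$$
On the other hand, $E/k$ is Galois and wildly ramified, so its ramification
groups $G_0$ and $G_1$ both have order $p$. This gives
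$v_E(\D_{E/k})\geq 2(p-1)$ (\cite{serre}, IV, \S1). We also have
$v_L(\D_{L/E})\geq m/p-1$ (\cite{serre}, III, \S6). Transitivity of the different
now yields
$$
m\geq\frac{m}{p}\cdot 2(p-1)+\frac{m}{p}-1=2m-\frac{m}{p}-1.
$$
Thus $m(1-1/p)\leq 1$, so $m\leq 2$. This contradiction shows that $E$ does not
exist, and Lemma \ref{cyclic} applies.
\end{proof}

\begin{remark}
For $k=\Q_2$ we have $Q-1=1$, so $T^m+2T+2$ is irreducible over $\Q_2^{\nil}$ for
every $m\geq 3$. For arbitrary $k$, the proposition applies whenever $m\geq 3$ is
a power of $p$.
\end{remark}

\begin{lemma}\label{binomial}
Let $m\geq 1$ be prime to $p$. Then every irreducible factor of $T^m-\pi$ over
$k^{\ab}$ has degree at least $m/\gcd(m,Q-1)$.
\end{lemma}
\begin{proof}
Normalize the valuation so that $\pi$ has valuation $1$. By local class field
theory, the inertia group of $k^{\ab}/k$ is isomorphic to $\O^*$, which is the
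product of a cyclic group of order $Q-1$ and a pro-$p$ group. The value group of
$k^{\ab}$ is therefore contained in $\frac{1}{Q-1}\Z[1/p]$. A root of $T^m-\pi$
has valuation $1/m$, which has order $m/\gcd(m,Q-1)$ modulo that group. This
order is a lower bound for the ramification index, and hence the degree, of the
extension of $k^{\ab}$ that the root generates.
\end{proof}

A single binary quadratic form over $k$ always has a nontrivial zero over
$k^{\ab}$, so Proposition \ref{normbound} does not directly provide the quadrics
we need. We construct them two or three at a time.

\begin{proposition}\label{quadrics}
For every $s\geq 2$ there is a system of $s$ quadratic forms over $\Z$ in $2s$
variables that is uniformly anisotropic over $\Q_2^{\ab}$.
\end{proposition}
\begin{proof}
By Lemma \ref{operations} it is enough to treat $s=2$ and $s=3$. Put
$M=\Q_2^{\ab}$. Set $g=S^2-2$ if $s=2$, and $g=(S-1)^3-2$ if $s=3$. Let $\alpha$
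be any root of $g$, and put $L=\Q_2(\alpha)$. We claim that $\alpha$ is not a
square in $M(\alpha)$.

Suppose first that $s=2$, so that $M(\alpha)=M$. If $\sqrt{\alpha}\in M$, then
$L(\sqrt{\alpha})$ is Galois over $\Q_2$. It then contains all roots of the
irreducible polynomial $T^4-2$, and in particular $\sqrt{-\alpha}$. Hence
$-\alpha$ or $-1$ is a square in $L$. The first is impossible because $\alpha$ is
a uniformizer of $L$. The second is impossible because neither $-1$ nor $-2$ is a
square in $\Q_2$.

Now suppose that $s=3$, and put $\beta=\alpha-1$, so that $\beta^3=2$. The cubic
extension $L/\Q_2$ is not Galois, since a primitive cube root of unity has degree
$2$ over $\Q_2$. Hence $L\cap M=\Q_2$, and restriction identifies $\Gal(LM/L)$
with $\Gal(M/\Q_2)$. If $\alpha$ is a square in $LM$, it follows that
$\alpha=cy^2$ with $c\in\Q_2^*$ and $y\in L^*$. The norm of $\alpha=1+\beta$ to
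$\Q_2$ is $3$, so $c$ equals $3$ up to squares. Thus $3\alpha$ is a square in
$L$. But $3\alpha$ is a unit congruent to $1+\beta$ modulo $\beta^2$, whereas the
square of any unit of $L$ is congruent to $1$ modulo $\beta^2$. This proves the
claim.

Let $u$ and $v$ be polynomials in $S$ of degree less than $s$, with indeterminate
coefficients. Define quadratic forms $F_1,\ldots,F_s$ over $\Z$ in these $2s$
coefficients by
$$
u(S)^2-S\,v(S)^2\equiv\sum_{j=1}^{s}F_j(u,v)\,S^{j-1}\pmod{g(S)}.
$$
Take $(u,v)\in M^{2s}$ with $\|(u,v)\|=1$. By Lemma \ref{lagrange}, applied to
whichever of $u$ and $v$ has norm $1$, there is a root $\alpha$ of $g$ with
$$
t=\max\big(|u(\alpha)|,|v(\alpha)|\big)\geq|g'(\alpha)|.
$$
By the claim, $T^2-\alpha$ is irreducible over $M(\alpha)$. We apply Proposition
\ref{normbound} to this polynomial, with $n=1$ and ground field $\Q_2(\alpha)$. By
homogeneity we obtain
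$$
\max_j|F_j(u,v)|\geq|u(\alpha)^2-\alpha v(\alpha)^2|\geq|4\alpha|\,t^2
\geq|4\alpha|\cdot|g'(\alpha)|^2.
$$
The right-hand side is positive and is the same for all roots of $g$.
\end{proof}

\section{Global varieties and the proof of the main theorem}\label{proofs}

Let $v$ be a place of a number field $K$. Any $K$-embedding of an algebraic
closure of $K$ into one of $K_v$ sends $K^{\ab}$ into $K_v^{\ab}$. A variety
without points over $K_v^{\ab}$ therefore has none over $K^{\ab}$. The same is
true for the maximal nilpotent and the maximal metabelian extension.

\begin{proof}[Proof of Theorem \ref{main}]
Put $M=\Q_2^{\ab}$, and let $s$ be the number of indices $i$ with $d_i=2$. We
build a system of forms over $\Z$ from blocks in disjoint sets of variables.
\begin{itemize}
\item For each $i$ with $d_i\geq 3$, take $N_{f,d_i-1}$ with $f=T^{d_i}+2T+2$.
This is a form of degree $d_i$ in $d_i$ variables.
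\item If $s\geq 2$, take the system of Proposition \ref{quadrics}, in $2s$
variables.
\item If $s=1$, take the form $x^2$ in one variable.
\end{itemize}
Each block is uniformly anisotropic over $M$. For the first kind this follows
from Propositions \ref{normbound} and \ref{trinomial}. The total number of
variables is $\sum d_i$ if $s\neq 1$, and $\sum d_i-1$ if $s=1$. By the
hypotheses, it is at least $n+1$ in both cases. Set all but $n+1$ of the
variables equal to zero. By Lemma \ref{operations} we obtain a system $F$ of
integral forms of degrees $d_1,\ldots,d_r$ in $n+1$ variables that is uniformly
anisotropic over $M$.

Choose a positive integer $e$ such that $|2^e|$ is less than a bound for $F$. By
Lemma \ref{perturb}, no integral system $G$ of the same degrees with
$G\equiv F\pmod{2^e}$ has a nontrivial zero over $M$. These systems form a
congruence class, so they have positive density. By Bertini's theorem, the
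systems that do not define a smooth complete intersection lie in a proper Zariski
closed subset of the space of coefficients, so they have density zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fields}]
For (1), let $q>n$ be a power of a prime $p$ with $q\mid d$. Choose a place $v$ of
$K$ above $p$ and a uniformizer $\pi$ of $k=K_v$. As $q\geq 3$, Proposition
\ref{trinomial} shows that $f=T^q+\pi T+\pi$ is irreducible over $k^{\ab}$. By
Proposition \ref{normbound} and Lemma \ref{operations}, the form
$F=N_{f,n}^{\,d/q}$ of degree $d$ is uniformly anisotropic over $k^{\ab}$.

Consider the forms of degree $d$ over the ring of integers of $K$ that lie in a
given small $v$-adic ball around $F$. They make up a coset of a subgroup of finite
index, so they are Zariski dense among all forms of degree $d$. One of them
therefore defines a smooth hypersurface. By Lemma \ref{perturb}, this
hypersurface has no point over $k^{\ab}$.

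For (2), suppose first that $K$ embeds in $\Q_2$. Then $K^{\ab}$ embeds in
$\Q_2^{\ab}$, and Theorem \ref{main} with $r=1$ gives the result.

Now suppose that a prime power $\ell^b>n$ divides $d/\gcd(d,w)$. Let $\ell^c$ be
the largest power of $\ell$ dividing $w$, and put $m=\ell^{b+c}$. Then $m\mid d$.
Adjoining a primitive $\ell^{c+1}$-th root of unity to $K$ gives a nontrivial
Galois extension, in which infinitely many primes do not split completely. We may
therefore choose a place $v$, above a prime $p\neq\ell$ that is unramified in
$K$, whose residue field has order $Q\not\equiv 1\pmod{\ell^{c+1}}$.

Then $p$ is a uniformizer of $k=K_v$. By Lemma \ref{binomial}, every irreducible
factor of $f=T^m-p$ over $k^{\ab}$ has degree at least $\ell^b>n$. So
$F=N_{f,n}^{\,d/m}$ is uniformly anisotropic over $k^{\ab}$, and it has
coefficients in $\Z$. As before, some integral form congruent to $F$ modulo a
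large power of $p$ defines a smooth hypersurface with no point over $k^{\ab}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{plane}]
Every integer greater than $2$ is divisible by $4$ or by an odd prime. Apply this
to $d$, and to $d/\gcd(d,w)$, which is greater than $2$ when $d\nmid 2w$. Then use
Theorem \ref{fields} with $n=2$.
\end{proof}

\begin{remark}
Proposition \ref{trinomial} gives irreducibility over $k^{\nil}$. Hence the case
$r=1$ of Theorem \ref{main} and part (1) of Theorem \ref{fields} hold with the
maximal abelian extension replaced by the maximal nilpotent extension.
\end{remark}

\begin{example}\label{Kthree}
Let $f=T^4+2T+2$, which has discriminant $2^4\cdot 101$. Let $X\subset\P^3_\Q$ be
given by
$$
3N_{f,3}(x_0,x_1,x_2,x_3)+32\,(x_0^4+x_1^4+x_2^4+x_3^4)=0.
$$
The reduction of $X$ modulo $3$ is the Fermat quartic, so $X$ is a smooth quartic
K3 surface. For the same reason the plane section $x_3=0$ is a smooth quartic
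curve. It is given by $3N+32(x^4+y^4+z^4)=0$, where
$$
N=x^4+6x^2yz+4x^2z^2-2xy^3-8xy^2z+4xz^3+2y^4-4yz^3+4z^4.
$$

By Proposition \ref{trinomial}, the quartic extension of $\Q_2$ defined by $f$ has
no quadratic subfield, so $f$ has Galois group $A_4$ or $S_4$ over $\Q_2$. As
$101\equiv 5\pmod 8$, the discriminant is not a square, and the group is $S_4$.
(The $S_4$-extensions of $\Q_2$ were classified by Weil \cite{weil}.) The second
derived subgroup of $S_4$ is the Klein four-group, which is transitive. Hence $f$
stays irreducible over the maximal metabelian extension $M$ of $\Q_2$.

By Proposition \ref{normbound}, the form $3N_{f,3}$ is uniformly anisotropic over
$M$ with bound $|16|$. Since $|32|<|16|$, Lemma \ref{perturb} gives
$X(M)=\emptyset$. So neither the surface nor the curve has a point over any
metabelian extension of $\Q$. This cannot be improved: intersecting a quartic with
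a line gives a point over a solvable extension of derived length at most $3$.
\end{example}

We finish by showing that the remaining cases of Clark's conjecture cannot all be
obtained from local obstructions.

\begin{proposition}\label{nolocal}
For every $d\geq 1$ there is a number field $K$ such that every hypersurface of
degree $d$ in $\P^n$ over $\Q$, for any $n\geq 1$, has a point over $K_v^{\ab}$
for every place $v$ of $K$.
\end{proposition}
\begin{proof}
For each prime $p\leq d$ there are only finitely many extensions of $\Q_p$ of
degree at most $d$. By Krasner's lemma, each is generated by a root of a
polynomial over $\Q$. Let $K$ be the splitting field over $\Q$ of these finitely
many polynomials together with $T^{d!}-1$.

For archimedean $v$ we have $K_v^{\ab}=\C$, so let $v$ lie above a prime $p$.
Intersecting the hypersurface with a line gives a point over an extension $E$ of
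$\Q_p$ of degree at most $d$. If $p\leq d$, then $E$ embeds in $K_v$. If $p>d$,
then $E/\Q_p$ is tamely ramified, so $E$ embeds in $\Q_p^{\nr}(p^{1/e})$ for some
$e\leq d$. This field lies in $K_v^{\ab}$, because $K_v$ contains the $e$-th roots
of unity.
\end{proof}

\section{Open problems}

The first question concerns the multidegrees left out of Theorem \ref{main}.

\begin{question}
Suppose that $d_1+\cdots+d_r=n+1$, with $1\leq r<n$, and that exactly one of the
integers $d_i\geq 2$ equals $2$. Is there a smooth complete intersection of this
multidegree in $\P^n_\Q$ without abelian points? In particular, is there such an
intersection of a quadric and a cubic in $\P^4$?
\end{question}

The smallest case not covered by part (1) of Theorem \ref{fields} is $d=6$ and
$n=3$.

\begin{question}
Is there, over every number field, a smooth sextic surface in $\P^3$ without
abelian points?
\end{question}

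By Proposition \ref{nolocal}, the full conjecture of Clark would give a positive
answer to the last question.

\begin{question}
Is there a smooth plane curve over a number field $K$ that has a point over
$K_v^{\ab}$ for every place $v$, but no point over $K^{\ab}$?
\end{question}

\begin{thebibliography}{9}

\bibitem{clark}
P. L. Clark, \emph{Abelian points on algebraic curves}, arXiv:math/0604263.

\bibitem{frey}
G. Frey, \emph{Pseudo algebraically closed fields with non-Archimedean real
valuations}, J. Algebra \textbf{26} (1973), 202--207.

\bibitem{lang}
S. Lang, \emph{On quasi algebraic closure}, Ann. of Math. (2) \textbf{55} (1952),
373--390.

\bibitem{pal}
A. P\'al, \emph{Solvable points on projective algebraic curves}, Canad. J. Math.
\textbf{56} (2004), 612--637.

\bibitem{serre}
J.-P. Serre, \emph{Local fields}, Graduate Texts in Mathematics \textbf{67},
Springer, New York, 1979.

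\bibitem{weil}
A. Weil, \emph{Exercices dyadiques}, Invent. Math. \textbf{27} (1974), 1--22.

\end{thebibliography}

\end{document}
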